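# Approximation thresholds for the privacy funnel and the information bottleneck

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruno and Vaccaro proved that the privacy funnel and the information bottleneck on $n$ input symbols are NP-hard to approximate within additive errors of order $n^{-2}$ and $n^{-1-\alpha}$, respectively. They asked whether constant error is hard, and whether there are efficient algorithms with guarantees.

For the privacy funnel we find the exact threshold. It equals $\frac12\mathbb E[\Pi\log_2\Pi]=0.4136\ldots$ bits, where $\Pi$ is Poisson with mean one. Every smaller constant error is NP-hard, and every larger one is achievable in polynomial time.

For the information bottleneck we achieve error $\varepsilon\log n$ in polynomial time for every fixed $\varepsilon>0$. Under the Satisfiability Hypothesis we rule out error $(\log n)^{1-\varepsilon}$.

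## 1. Introduction

The input is an explicit table of rational probabilities $P_{XY}$ with positive marginals, and $n=|\mathcal X|\ge2$. Logarithms are base two. An *encoder* is a finite random variable $T$ such that $T-X-Y$ is a Markov chain. The information bottleneck [1], the privacy funnel [2] and their Lagrangians are

$$\mathrm{IB}(R)=\sup_{I(X;T)\le R}I(Y;T),\qquad L_\beta=\sup_T\,[I(Y;T)-\beta I(X;T)],$$

$$\mathrm{PF}(r)=\inf_{I(X;T)\ge r}I(Y;T),\qquad \Lambda_\beta=\inf_T\,[I(Y;T)-\beta I(X;T)].$$

The rational numbers $R\ge0$ and $0\le r\le H(X)$ are part of the input. The multiplier $\beta\in(0,1)$ is any fixed rational. Errors are additive unless stated otherwise.

### Previous results

Bruno and Vaccaro [3] proved that it is NP-hard to approximate

- $\mathrm{IB}$ and $L_\beta$ within an error of order $n^{-1-\alpha}$, for every fixed $\alpha>0$;
- $\mathrm{PF}$ and $\Lambda_\beta$ within an error of order $n^{-2}$.

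They left open hardness at error $1/n$, hardness at constant error, and the design of efficient algorithms with provable guarantees. To our knowledge these are the best previous bounds, and no algorithms with the guarantees below were known. The APX-hardness theorem of Cicalese and Laber [4] concerns a different problem, deterministic clustering into a prescribed number of clusters.

### New results

Let $\Pi$ be Poisson with mean one, and put
$$c_*=\mathbb E[\Pi\log\Pi]=0.8272\ldots$$

**Theorem 1 (privacy funnel).**

(a) For every fixed $\varepsilon\in(0,c_*)$, it is NP-hard to distinguish $\mathrm{PF}(r)=0$ from $\mathrm{PF}(r)\ge c_*-\varepsilon$.

(b) A deterministic algorithm, polynomial in the input length and $1/\varepsilon$, computes $v$ with $v-\varepsilon\le\mathrm{PF}(r)\le v+c_*+\varepsilon$.

(c) It is NP-hard to approximate $\Lambda_\beta$ within any constant smaller than $\min\{\beta,1-\beta\}\,c_*/2$.

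Thus, unless $\mathrm P=\mathrm{NP}$, the infimum of the errors achievable for $\mathrm{PF}$ in polynomial time is exactly $c_*/2$. Part (a) also excludes every multiplicative approximation.

The *Satisfiability Hypothesis* (SH) of Stearns and Hunt [5] is equivalent to the statement that, for every $\varepsilon>0$, 3SAT with $M$ clauses has no algorithm running in time $2^{O(M^{1-\varepsilon})}$. It is also called Almost-ETH, and it is consistent with the recent subexponential algorithms that refute ETH; see [6].

**Theorem 2 (information bottleneck).** The following hold for both $\mathrm{IB}$ and $L_\beta$.

(a) For every fixed $\varepsilon>0$, error $\varepsilon\log n$ is achievable in deterministic polynomial time.

(b) Fix $\theta\in[0,1)$. A polynomial-time algorithm with error $O((\log n)^\theta)$ would solve 3SAT with $M$ clauses in time $\exp(M^{1/(2-\theta)}\operatorname{polylog}M)$, contradicting SH.

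(c) For every fixed $\alpha>0$, error $n^{-\alpha}$ is NP-hard.

Under SH, the best polynomial-time error for the bottleneck is therefore $(\log n)^{1-o(1)}$, whereas for the funnel it is a constant. Theorem 2(c) is only a padding observation. We do not decide whether $\mathrm P\ne\mathrm{NP}$ alone excludes constant error for the bottleneck.

## 2. Preliminaries

Put
$$\phi(z)=z\log z,\qquad \psi(s)=1-e^{-s},\qquad d\lambda(s)=(\log e)\,s^{-2}\,ds\ \text{ on }(0,\infty).$$
For $z\ge0$ we have $\phi(z)=\int(z\psi(s)-\psi(sz))\,d\lambda(s)$. Indeed, both sides are continuous, vanish at $0$ and $1$, and have second derivative $(\log e)/z$.

For each $z$ the integrand has constant sign. So if $S\ge0$, $\mathbb ES=1$ and $\mathbb E|\phi(S)|<\infty$, Fubini's theorem gives
$$\mathbb E\phi(S)=\int\big(\mathbb Ee^{-sS}-e^{-s}\big)\,d\lambda(s).\tag{1}$$
Since $\mathbb Ee^{-s\Pi}=e^{-\psi(s)}$, this gives $c_*=\int(e^{-\psi(s)}-e^{-s})\,d\lambda(s)$.

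**Time sharing** means choosing one of several encoders independently of $X$ and revealing the choice. It averages both $I(X;T)$ and $I(Y;T)$.

**Changing the multiplier.** We use the following device from [3]. Let $b,\beta\in(0,1)$ be rational, and let $\kappa=\min\{\beta,1-\beta\}$. Let $Y'$ reveal $Y$ with probability $\kappa$, reveal $X$ with probability $\beta-\kappa b$, and reveal nothing otherwise. It also reveals which case occurred. Then every encoder satisfies
$$I(Y';T)-\beta I(X;T)=\kappa\,[I(Y;T)-bI(X;T)].\tag{2}$$

## 3. Hardness of the privacy funnel

The reduction follows the pattern of Feige's coverage reduction [7], with colour permutations used as in [8]. Paccagnan and Gairing [9] obtained Poisson-type thresholds for congestion games from reductions of this kind. Here soundness must hold against all posteriors, with arbitrary unbounded weights.

### 3.1 The instance

Petrank [10] proved that, for some $\gamma>0$, it is NP-hard to distinguish 3-colourable graphs from graphs in which every 3-colouring leaves at least a $\gamma$ fraction of the edges monochromatic.

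Given a graph and an integer $t$, consider this two-prover game.

- The first prover receives a uniform $t$-tuple $v$ of edges. Its answer $\ell$ is a proper 3-colouring of each of these edges separately. There are $q=6^t$ answers.
- The second prover receives a tuple $u$ consisting of one uniformly chosen endpoint of each edge. It answers with $a\in[3]^t$.
- They win if $a=\pi_{vu}(\ell)$, where $\pi_{vu}$ is restriction to $u$. This map is $2^t$-to-one.

For $t=1$, a no-instance has value at most $1-\gamma/2$. By Raz's parallel repetition theorem [11], for every $\delta>0$ there is a constant $t$ for which every no-instance has value at most $\delta$. Fix such a $t$, where $4\delta^{1/3}\le\varepsilon$. Write $P(v,u)$ for the law of the questions.

Let $X=(v,\ell)$ be uniform. Given $X$, draw $u\sim P(\cdot\mid v)$ and set $v_a=v$ for $a=\pi_{vu}(\ell)$. For every other $a\in[3]^t$, draw $v_a$ independently from $P(\cdot\mid u)$. Output
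$$Y=\big(u,(v_a)_{a\in[3]^t}\big).$$
As $t$ is constant, $P_{XY}$ is computable in polynomial time.

Let $Q$ be any distribution on $\mathcal X$, and let $Q_Y$ be the output distribution it induces. Write
$$Q(v,\ell)=P(v)w(v,\ell),\qquad J(v,u,a)=\sum_{\ell:\,\pi_{vu}(\ell)=a}w(v,\ell).$$
Summing over the position in which $v$ was placed gives
$$Q_Y(u,(v_a))=P(u)\prod_aP(v_a\mid u)\cdot S,\qquad S=\sum_aJ(v_a,u,a).$$
For $Q=P_X$ we have $J=3^{-t}$ and $S=1$. Hence, under $P_Y$, the $v_a$ are independent given $u$. For general $Q$ we have $S=Q_Y/P_Y$, so
$$D(Q_Y\|P_Y)=\mathbb E\phi(S),\qquad D(Q\|P_X)=\log q+\mathbb E_v\sum_\ell\phi(w(v,\ell)).\tag{3}$$
All expectations in this section are under $P$. Note that $\mathbb E_{v,u}\sum_aJ(v,u,a)=1$.

### 3.2 Completeness

Let $\chi$ be a proper colouring. There is a unique $t$-tuple $T$ of permutations of $[3]$ with $\ell=T\chi(v)$, where $T$ acts coordinatewise. This $T$ is a uniformly distributed function of $X$, so $I(X;T)=\log q$.

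For each posterior of $T$ we have $J(v,u,a)=\mathbf 1[a=T\chi(u)]$, and therefore $S=1$. Hence $I(Y;T)=0$.

### 3.3 Soundness

For $j>0$ define
$$g(j)=\int e^{-\psi(s)}\Big(\psi(s)-\frac{\psi(sj)}j\Big)\,d\lambda(s).$$

**Lemma 3.** For every $\varepsilon>0$ there is a rational $b\in(0,1)$ such that $g(j)\ge b\log j-\varepsilon$ for all $j>0$.

*Proof.* Differentiate and substitute $\tau=sj$:
$$\frac{dg}{d\log j}=\int_0^\infty e^{-\psi(\tau/j)}\,\frac{1-e^{-\tau}-\tau e^{-\tau}}{\tau^2}\,d\tau.$$
The fraction equals $-(\psi(\tau)/\tau)'$ and is a probability density. So the derivative is continuous, strictly increasing in $j$, and lies in $(0,1)$. Thus $g$ is convex in $\log j$. Since $g(1)=0$, it suffices to take a tangent of rational slope at a point close enough to $j=1$. ∎

**Lemma 4.** If the game has value at most $\delta$, then every $Q$ satisfies
$$D(Q_Y\|P_Y)\ge c_*+b\big(D(Q\|P_X)-\log q\big)-2\varepsilon.$$

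*Proof.* Put
$$p_{u,a}(s)=\mathbb E[\psi(sJ(v,u,a))\mid u],\qquad \Psi(s)=\mathbb E_u\sum_ap_{u,a}(s)\le s.$$
Conditional independence gives $\mathbb Ee^{-sS}=\mathbb E_u\prod_a(1-p_{u,a}(s))$. We bound this in two ways. First,
$$\mathbb Ee^{-sS}\ge1-\Psi(s)\ge e^{-\Psi(s)}-s^2/2.\tag{4}$$

Second, if numbers $p_a\in[0,1]$ have sum $\sigma$, then
$$\prod_a(1-p_a)\ge e^{-\sigma}\prod_a(1-p_a^2)\ge e^{-\sigma}\big(1-\sigma\max_ap_a\big)\ge e^{-\sigma}-\max_ap_a.$$
Fix $s$, and let $a(u)$ maximize $p_{u,a}(s)$. Put $W(v)=\sum_\ell w(v,\ell)$, so that $\mathbb EW=1$. Let the first prover answer $\ell$ with probability $w(v,\ell)/W(v)$, or arbitrarily if $W(v)=0$. Let the second prover answer $a(u)$. The bound on the value gives $\mathbb E[J(v,u,a(u))/W(v)]\le\delta$, where $0/0=0$. By $\psi(z)\le\sqrt z$ and Cauchy–Schwarz,
$$\mathbb E_u\max_ap_{u,a}(s)\le\sqrt s\;\mathbb E\sqrt{J(v,u,a(u))}\le\sqrt{s\delta}.$$
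Jensen's inequality in $u$ now yields
$$\mathbb Ee^{-sS}\ge e^{-\Psi(s)}-\sqrt{s\delta}.\tag{5}$$

In (1), use (4) for $s\le\delta^{1/3}$ and (5) for larger $s$. The error terms integrate to $\frac52(\log e)\delta^{1/3}\le\varepsilon$, so
$$\mathbb E\phi(S)\ge\int\big(e^{-\Psi(s)}-e^{-s}\big)\,d\lambda(s)-\varepsilon.$$

By convexity, $e^{-\Psi}\ge e^{-\psi}(1+\psi-\Psi)$. Writing $J=J(v,u,a)$, we also have
$$\psi(s)-\Psi(s)=\mathbb E\sum_a\big(J\psi(s)-\psi(sJ)\big).$$
Terms with $J=0$ contribute nothing. Lemma 3 therefore gives
$$\mathbb E\phi(S)\ge c_*+\mathbb E\sum_aJg(J)-\varepsilon\ge c_*+b\,\mathbb E\sum_a\phi(J)-2\varepsilon.$$
Finally, $\phi$ is superadditive, so $\sum_a\phi(J(v,u,a))\ge\sum_\ell\phi(w(v,\ell))$. Apply (3). ∎

*Proof of Theorem 1(a) and (c).* Average Lemma 4 over the posteriors of an encoder. In a no-instance, every encoder satisfies
$$I(Y;T)-bI(X;T)\ge c_*-b\log q-2\varepsilon.$$
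Choose a rational $r\in[\log q-\varepsilon,\log q]$. Then $\mathrm{PF}(r)=0$ in a yes-instance, and $\mathrm{PF}(r)\ge c_*-3\varepsilon$ in a no-instance. Rescaling $\varepsilon$ proves (a).

In a yes-instance we also have $\Lambda_b\le-b\log q$. So the gap for $\Lambda_b$ is at least $c_*-2\varepsilon$, and (2) proves (c). ∎

## 4. A matching algorithm for the privacy funnel

For an encoder $T$, define the random variables
$$Z_x=\frac{P(x\mid T)}{P(x)},\qquad S_y=\sum_xP(x\mid y)Z_x=\frac{P(y\mid T)}{P(y)}.$$
They have mean one and are at most $1/p_{\min}$, where $p_{\min}=\min_xP(x)$. Moreover,
$$I(X;T)=\sum_xP(x)\,\mathbb E\phi(Z_x),\qquad I(Y;T)=\sum_yP(y)\,\mathbb E\phi(S_y).\tag{6}$$

We relax the problem by allowing a different coupling of the $Z_x$ for each $y$. We round by making the $Z_x$ independent. The loss is controlled by a form of the Poisson decoupling inequality of Makarychev and Sviridenko [12], which sharpens an inequality of de la Peña. We prove the form we need.

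### 4.1 The linear program

Let $\mathcal X=[n]$, and assume that $1/\varepsilon$ is a positive integer. Put
$$\zeta=\frac{\varepsilon}{20(n+1)},\qquad \xi=(1+\zeta)^{n+1}-1\le\frac{\varepsilon}{10}.$$
Let $\mathcal G$ consist of the numbers $(1+\zeta)^j-1$, for $j=0,1,\ldots$, up to the first one exceeding $2(1+1/p_{\min})$. This grid has polynomial size and bit length.

For $0\le z\le\max\mathcal G$, let $[z]$ be the random rounding of $z$ to a neighbouring grid point that has mean $z$. Then $1+[z]\le(1+\zeta)(1+z)$. Compute rational values $\tilde\phi$ on $\mathcal G$ with $\phi\le\tilde\phi\le\phi+\zeta$.

The unknowns are a law $\mu_x$ on $\mathcal G$ for each $x$, and a law of a pair $(U_{y,x-1},V_{y,x})\in\mathcal G^2$ for each $y$ and $x$. The constraints are:

1. Each $\mu_x$ has mean one, and $\sum_xP(x)\,\mathbb E_{\mu_x}\tilde\phi\ge r$.
2. $V_{y,x}$ has law $\mu_x$, and $U_{y,0}=0$.
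3. The sum $U_{y,x-1}+P(x\mid y)V_{y,x}$ is at most $\max\mathcal G$, and its random rounding has the law of $U_{y,x}$. For $x=n$ this defines the law of $U_{y,n}$.

Let $v$ be the minimum of $\sum_yP(y)\,\mathbb E\tilde\phi(U_{y,n})$. This is a rational linear program of polynomial size.

### 4.2 Proof that $v\le\mathrm{PF}(r)+\varepsilon$

Take an encoder with $I(X;T)\ge r$. Set
$$V_{y,x}=[Z_x],\qquad U_{y,x}=[U_{y,x-1}+P(x\mid y)V_{y,x}],$$
using fresh randomness for each rounding. Constraint 1 follows from (6) and Jensen's inequality.

By induction,
$$1+U_{y,x}\le(1+\zeta)^x\Big(1+\sum_{x'\le x}P(x'\mid y)V_{y,x'}\Big)\le(1+\xi)(1+S_y).$$
The same bound holds before each rounding, so the grid is never exceeded. Also $\mathbb E[U_{y,n}\mid T]=S_y$. Hence
$$\mathbb E\phi(U_{y,n})\le\mathbb E\big[S_y\log(S_y+\xi(1+S_y))\big]\le\mathbb E\phi(S_y)+2\xi\log e.$$
So $v\le I(Y;T)+3\xi+\zeta\le I(Y;T)+\varepsilon$.

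### 4.3 Proof that $\mathrm{PF}(r)\le v+c_*+\varepsilon$

Take an optimal solution. Let $(V_x)_x$ have the product law $\mu=\bigotimes_x\mu_x$, and put $\tilde S_y=\sum_xP(x\mid y)V_x$.

Fix $y$ and write $U=U_{y,n}$, which has mean one. The function $\psi$ is concave and subadditive. Applying constraint 3 successively for $x=1,\ldots,n$ gives
$$\mathbb E\psi(sU)\le\sum_x\mathbb E\psi(sP(x\mid y)V_x).$$
Therefore, with $\Pi$ independent of $U$,
$$\mathbb Ee^{-s\tilde S_y}=\prod_x\big(1-\mathbb E\psi(sP(x\mid y)V_x)\big)\le e^{-\mathbb E\psi(sU)}\le\mathbb Ee^{-\psi(sU)}=\mathbb Ee^{-s\Pi U}.$$
By (1),
$$\mathbb E\phi(\tilde S_y)\le\mathbb E\phi(\Pi U)=\mathbb E\phi(U)+c_*.\tag{7}$$

Define an encoder with values in $\mathcal G^n$ by
$$\Pr[T=z\mid X=x]=z_x\,\mu(z).$$
This is a channel because each $\mu_x$ has mean one. Put $\sigma=\mathbb E\phi(\sum_xP(x)V_x)$, which is nonnegative by Jensen's inequality. Direct computation and (7) give
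$$I(X;T)=\sum_xP(x)\,\mathbb E\phi(V_x)-\sigma\ge r-\zeta-\sigma,$$
$$I(Y;T)=\sum_yP(y)\,\mathbb E\phi(\tilde S_y)-\sigma\le v+c_*-\sigma.$$

If $I(X;T)<r$, time-share $T$ with the identity encoder until the rate equals $r$. The leakage grows by no more than the rate does, because
$$I(X;Y)-I(Y;T)=I(X;Y\mid T)\le H(X\mid T)=H(X)-I(X;T).$$
Thus $\mathrm{PF}(r)\le(v+c_*-\sigma)+(\zeta+\sigma)\le v+c_*+\varepsilon$. This proves Theorem 1(b). ∎

## 5. An approximation scheme for the information bottleneck

Our relaxation records the laws of short lists of samples generated with the help of an unknown encoder $T$. It also records numbers that stand for entropies conditioned on $T$. Each list is itself an encoder. We show that time sharing among a few lists is almost as good as the relaxation promises.

The resampling step is the copy construction of Zhang and Yeung [13]. The log-density method of Bhaskara et al. [14] suggested that witnesses of bounded size should exist.

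Fix an integer $m\ge2$, and put
$$\eta=\frac{\log n}{m^2},\qquad K_m=1,\qquad K_i=3m^2(K_{i+1}+1)\ \ (1\le i<m),\qquad K=1+\sum_{i=1}^mK_i.$$

### 5.1 Words

Start with $(T,X)$ and an empty list $Z$. We use two kinds of operation.

- $\mathsf a$: append the current $X$ to $Z$.
- $\mathsf r_j$, allowed when $Z$ has at least $j\ge0$ entries: draw a fresh channel output $Y$ from $X$. Then replace $X$ by a sample $X'$ from the conditional law of $X$ given $(T,Y,Z_1,\ldots,Z_j)$, conditionally independent of everything else.

A *word* $w$ is an allowed sequence of operations. Let $|w|$ be its length, and let $d(w)$ be its number of letters $\mathsf a$.

Write $w\preceq w'$ if $w'$ is obtained from $w$ by appending letters, none of which is an $\mathsf r_j$ with $j<d(w)$. This relation is transitive. The appended operations preserve the law of $(T,X,Z_1,\ldots,Z_{d(w)})$. For such a pair, put $w^*=w'\mathsf r_{d(w)}$. Then $w\preceq w^*$.

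### 5.2 The relaxation

For each word of length at most $K$, introduce real unknowns $a_w,b_w$ and an unknown law $\mu_w$ of $(X,Z)\in\mathcal X\times\mathcal X^{d(w)}$ with $X\sim P_X$. Adjoin a fresh channel output $Y$ to $\mu_w$, and write
$$A_w=H(X\mid Z),\qquad B_w=I(X;Y\mid Z)=H(Y\mid Z)-H(Y\mid X).$$
Both quantities lie in $[0,\log n]$. Minimize $b_\emptyset$ subject to the following constraints.

**(C1)** $0\le a_w\le A_w$ and $0\le b_w\le b_\emptyset$. If $w$ ends in $\mathsf a$, the last entry of $Z$ equals $X$ under $\mu_w$.

**(C2)** $a_\emptyset\ge H(X)-R$.

**(C3)** For each pair $w\preceq w'$ with $|w'|<K$, there is a further unknown law $\nu$ of $(X',Y,Z')$. Here $Z'\in\mathcal X^{d(w')}$, and $Z$ denotes its prefix of length $d(w)$. We require that

- $(X',Y,Z)$ has the law of $(X,Y,Z)$ under $\mu_w$;
- $(Y,Z')$ has the law of the channel output and the list under $\mu_{w'}$;
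- $(X',Z')$ has the law $\mu_{w^*}$.

We also require
$$H(Y\mid X)-H_\nu(Y\mid X',Z')\le(b_w-b_{w'})-(a_w-a_{w^*}).\tag{8}$$

**Lemma 5.** Every encoder with $I(X;T)\le R$ gives a feasible solution with $b_\emptyset=I(X;Y)-I(Y;T)$.

*Proof.* Run the word $w$ to obtain $\mu_w$, and set
$$a_w=H(X\mid Z,T),\qquad b_w=H(Y\mid Z,T)-H(Y\mid X)=I(X;Y\mid Z,T).$$
Conditions (C1) and (C2) are immediate.

For (C3), let $\nu$ be the law arising in the last step of $w^*$. The three marginal conditions hold by construction. The variables $X'$ and $Z'$ are independent given $(T,Y,Z)$. So the right side of (8) equals
$$I(Y;Z'\mid Z,T)-I(X';Z'\mid Z,T)=I(Y;Z'\mid X',Z,T).$$
Since $H(Y\mid X',Z,T)=H(Y\mid X)$, this equals $H(Y\mid X)-H(Y\mid X',Z',T)$. That is at least the left side of (8). ∎

**Solving the relaxation.** Every nonlinear constraint bounds a conditional entropy from below by an affine function of the unknowns. Such an entropy has the form
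$$\sum_{u,v}p(v)\,h\big(p(u,v)/p(v)\big),\qquad h=-\phi,$$
where $u$ ranges over $\mathcal X$ or $\mathcal Y$.

Replace the concave function $h$ by a minimum $\tilde h$ of polynomially many rational affine functions satisfying
$$h\le\tilde h\le h+\frac1{2m^2(|\mathcal X|+|\mathcal Y|)}\quad\text{on }[0,1].$$
Each summand becomes a minimum of linear functions. Round the constants $H(X)$ and $H(Y\mid X)$ down to rationals, by at most $1/(2m^2)$.

The result is a linear program of size polynomial in the input length for fixed $m$. Every exactly feasible solution remains feasible. Every solution of the linear program satisfies $a_w\le A_w$, (C2) and (8) up to an error of $1/m^2\le\eta$, and satisfies all other constraints exactly.

Fix an optimal solution of this linear program. By Lemma 5,
$$\mathrm{IB}(R)\le I(X;Y)-b_\emptyset.\tag{9}$$

### 5.3 Rounding

For $s\in[0,1]$ define
$$f_s(w)=a_w-sA_w,\qquad g_s(w)=b_w-sB_w.$$

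**Lemma 6.** If $w\preceq w'$ and $|w'|<K$, then
$$g_s(w')-g_s(w)\le f_s(w^*)-f_s(w)+\eta.$$

*Proof.* By the first marginal condition, the left side of (8) equals $I_\nu(Y;Z'\mid X',Z)$. This quantity is nonnegative. By the chain rule it is also at least
$$I_\nu(Y;Z'\mid Z)-I_\nu(X';Z'\mid Z)=(B_w-B_{w'})-(A_w-A_{w^*}).$$
It is therefore at least $s$ times this last expression. Substitute this into (8), allow for the error $\eta$, and rearrange. ∎

We now build a chain $w_0\preceq w_1\preceq\cdots\preceq w_m$, starting with $w_0=\emptyset$.

For $i=1,\ldots,m-1$, start at $w=w_{i-1}$. As long as some $w'\succeq w$ satisfies
$$|w'|\le|w|+K_{i+1}+1\qquad\text{and}\qquad f_{i/m}(w')>f_{i/m}(w)+\eta,$$
replace $w$ by $w'$. Call the final word $w_i$. Since $f_s\in[-\log n,2\log n]$, there are at most $3m^2$ replacements. Hence $|w_i|-|w_{i-1}|\le K_i$. Finally put $w_m=w_{m-1}\mathsf a$. All words considered have length at most $K$.

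Write $a_i,b_i,A_i,B_i$ for the values at $w_i$. The construction and (C1) give
$$a_{i-1}-a_i\le\frac im(A_{i-1}-A_i)\quad(1\le i<m),\qquad a_{m-1}\le A_{m-1}+\eta.$$
Adding these inequalities,
$$a_0\le\frac1m\sum_{i=0}^{m-1}A_i+\eta.\tag{10}$$

For $1\le i<m$, apply Lemma 6 to $w_i\preceq w_{i+1}$ with $s=i/m$. The word $w^*$ extends $w_i$ by at most $K_{i+1}+1$ letters. The stopping rule therefore gives $f_s(w^*)\le f_s(w_i)+\eta$, and so
$$b_i-b_{i+1}\ge\frac im(B_i-B_{i+1})-2\eta.$$
This also holds for $i=0$, by (C1). Add these inequalities, using $b_m\ge0$, $B_m=0$ and $B_0\le\log n$:
$$b_0\ge\frac1m\sum_{i=0}^{m-1}B_i-\frac{3\log n}m.\tag{11}$$

Let $U$ time-share uniformly among the encoders $\mu_{w_0},\ldots,\mu_{w_{m-1}}$. Then
$$H(X\mid U)=\frac1m\sum_{i<m}A_i,\qquad I(X;Y)-I(Y;U)=\frac1m\sum_{i<m}B_i.$$
By (C2), (10) and (11),
$$I(X;U)\le R+2\eta,\qquad I(Y;U)\ge I(X;Y)-b_\emptyset-\frac{3\log n}m.$$
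If necessary, time-share $U$ with a constant encoder to lower its rate to $R$. This loses at most $2\eta$, because $I(Y;U)\le I(X;U)$. Together with (9), we obtain
$$I(X;Y)-b_\emptyset-\frac{5\log n}m\ \le\ \mathrm{IB}(R)\ \le\ I(X;Y)-b_\emptyset.$$

For the Lagrangian, use $L_\beta=\sup_{0\le R\le\log n}[\mathrm{IB}(R)-\beta R]$. Since $\mathrm{IB}$ is nondecreasing, rounding $R$ up to a multiple of $1/m$ loses at most $1/m$. Taking $m$ large proves Theorem 2(a). ∎

## 6. Hardness of the information bottleneck

The reduction of [3] lets $X$ be an edge and $Y$ one of its endpoints. We let $X$ be a large clique and $Y$ a random half of it. The gap then grows quadratically in the clique size, as in birthday repetition [15].

The difficulty is that $P_X$ must be computable without a satisfying assignment, and yet be a mixture of distributions arising from satisfying assignments. We arrange this with a randomized tableau of the kind used in zero-knowledge proofs [16, 17].

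### 6.1 Tests that can be simulated

We use Dinur's PCP theorem [18], with the standard linear-size reduction to bounded occurrence [19]. In polynomial time it maps a 3CNF formula with $M$ clauses to one with $M\operatorname{polylog}M$ clauses, in which each variable occurs a bounded number of times. Satisfiability is preserved. If the original formula is unsatisfiable, every assignment violates a constant fraction of the new clauses.

Work over $\mathbb F_5$, and write a negated variable as $1-x$. Replace each clause by the condition that the sum of its literals is nonzero, together with the conditions $x\ne2,3,4$ for its variables.

This gives $N\le M\operatorname{polylog}M$ conditions $F_c(x)\ne0$, where each $F_c$ is affine in one to three variables. For absolute constants $D$ and $\gamma\in(0,1)$, each variable occurs in at most $D$ conditions, and in a no-instance every assignment violates at least $\gamma N$ conditions. We may assume that $N$ is large.

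Put $t=\lceil\log(6N)\rceil$, and let $j$ range over $\mathbb Z_t$. Introduce the following unknowns:

- shares $x_{v,j}\in\mathbb F_5$, representing $x_v=\sum_jx_{v,j}$;
- $\rho_{c,i}\in\mathbb F_5\setminus\{0\}$ and $r_{c,i,j}\in\mathbb F_5$, for $1\le i\le t$;
- $z_{c,i,j}\in\mathbb F_5$, for $1\le i<t$.

Let $z_{c,0,j}$ denote the linear part of $F_c$ evaluated at the $j$th shares, plus the constant term of $F_c$ if $j=0$. Put $z_{c,t,j}=\mathbf 1[j=0]$. We call $(z_{c,i,j})_j$ the $i$th *row* of $c$. There are $k=Nt^2$ *tests*, each involving at most seven unknowns:
$$z_{c,i,j}=\rho_{c,i}\,z_{c,i-1,j}+r_{c,i,j}-r_{c,i,j+1}\qquad(1\le i\le t,\ j\in\mathbb Z_t).\tag{12}$$
If all tests of $c$ hold, summing over $j$ gives $F_c(x)\prod_i\rho_{c,i}=1$. So in a no-instance every assignment fails at least $\gamma N$ tests.

Let $h\le N/(4D)$ be a positive integer. Call a set $\mathcal A$ of $2h$ tests *good* if, for every variable $x_v$, fewer than $t$ tests of $\mathcal A$ belong to conditions containing $x_v$. A uniformly random set of $2h$ tests fails to be good with probability at most
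$$3N\,(Dt^2)^t\,(2h/k)^t\le3N\,2^{-t}\le\tfrac12.$$

For a good $\mathcal A$, define a distribution $\sigma_{\mathcal A}$ as follows.

1. For each $c$, let $i_c$ be the least index such that no test $(c,i_c,j)$ lies in $\mathcal A$.
2. Choose all shares, and all $\rho_{c,i}$ and $r_{c,i,j}$ with $i\ne i_c$, independently and uniformly.
3. Use (12) to compute the rows $i<i_c$ forward from row $0$, and the rows $i\ge i_c$ backward from row $t$.
4. Output the values of the unknowns that occur in $\mathcal A$.

The output satisfies the tests in $\mathcal A$. It depends on $O(ht^2)$ random symbols, so $\sigma_{\mathcal A}$ is computable exactly in time $2^{O(ht^2)}$.

**Lemma 7.** Suppose $x$ satisfies all the conditions. Let $T$ be uniform among the assignments that pass all tests and have share sums $x$. For every good $\mathcal A$, the restriction of $T$ to the unknowns of $\mathcal A$ has law $\sigma_{\mathcal A}$.

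*Proof.* Make any choices in step 2 whose share sums are $x$, and compute the rows as in step 3. For each $c$, rows $i_c-1$ and $i_c$ have nonzero sums. The remaining tests therefore determine $\rho_{c,i_c}$ uniquely and leave exactly five choices for $(r_{c,i_c,j})_j$.

So all these choices have equally many completions. The restriction of $T$ is thus generated by the same procedure, except that the shares have prescribed sums. A test $(c,i,j)\in\mathcal A$ depends only on the $j$th shares of the variables of $c$. Hence the output depends on fewer than $t$ shares of each variable. Those shares are independent and uniform whether or not the sums are prescribed. ∎

### 6.2 The instance and its gap

Let $G$ be the FGLSS graph [20] of the tests. Its vertices are pairs consisting of a test and a satisfying assignment to its unknowns. Two vertices are adjacent if their tests differ and their assignments are consistent. In a no-instance, its clique number is at most $k'=k-\lceil\gamma N\rceil$. Note that $k'\ge2h$.

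Choose a uniformly random good set $\mathcal A$ and an assignment from $\sigma_{\mathcal A}$. Let $X$ be the resulting $2h$-clique of $G$, and let $Y$ be a uniformly random $h$-subset of $X$. The table $P_{XY}$ is computable in time $2^{O(h\log^2N)}$, and $\log n=O(h\log N)$.

For $q\ge2h$ put
$$\Gamma(q)=\log\binom q{2h}-2\log\binom qh=\sum_{j=0}^{h-1}\log\Big(1-\frac h{q-j}\Big)-\log\binom{2h}h.$$

**Yes-instances.** Draw $T$ as in Lemma 7, independently of $\mathcal A$, and let $X$ be its restriction to $\mathcal A$. By the lemma, $X$ has law $P_X$, so this defines an encoder. It satisfies
$$H(X\mid T)\ge\log\binom k{2h}-1,\qquad H(Y\mid T)\le\log\binom kh.\tag{13}$$

**No-instances.** We iterate the entropic Turán inequality of Chao and Yu [21], which is also used in [3]. It says that if $(U,V)$ is an exchangeable pair of adjacent vertices in a graph of clique number at most $q$, then
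$$I(U;V)\ge\log\frac q{q-1}.$$
Indeed, Jensen's inequality gives $I(U;V)\ge-\log\sum_{u\sim v}P(u)P(v)$. The sum, taken over ordered adjacent pairs, is at most $1-1/q$ by the Motzkin–Straus theorem [22].

Take any distribution of $X$ on $2h$-cliques. List the vertices of $X$ in uniformly random order as $V_1,\ldots,V_{2h}$, and put $e_j=H(V_{j+1}\mid V_1,\ldots,V_j)$. The common neighbourhood of $V_1,\ldots,V_j$ has clique number at most $k'-j$. So for $0\le j\le2h-2$,
$$e_j-e_{j+1}=I(V_{j+1};V_{j+2}\mid V_1,\ldots,V_j)\ge\log\frac{k'-j}{k'-j-1}.$$
Telescoping gives $e_{j+h}-e_j\le\log(1-h/(k'-j))$ for $0\le j<h$. Also
$$H(X)=\sum_{j<2h}e_j-\log((2h)!),\qquad H(Y)=\sum_{j<h}e_j-\log(h!).$$
Hence $H(X)-2H(Y)\le\Gamma(k')$. Applying this to each posterior shows that every encoder satisfies
$$H(X\mid T)-2H(Y\mid T)\le\Gamma(k').\tag{14}$$

**The gap.** On $[k',k]$ we have $\Gamma'\ge h^2/k^2$. Therefore
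$$\Delta:=\Gamma(k)-\Gamma(k')\ge\frac{\gamma h^2}{Nt^4}.$$
We have
$$L_{1/2}=H(Y)-\tfrac12H(X)+\tfrac12\sup_T\,[H(X\mid T)-2H(Y\mid T)].$$
So (13) and (14) separate the two cases by at least $(\Delta-1)/2$. By (2), a constant multiple of this gap holds for $L_\beta$.

For the constrained problem, choose a rational $R$ with
$$1\le R-H(X)+\log\binom k{2h}\le2.$$
It is nonnegative because $H(X)\ge H(\mathcal A)\ge\log\binom k{2h}-1$. In a yes-instance, (13) gives $\mathrm{IB}(R)\ge H(Y)-\log\binom kh$. In a no-instance, (14) gives
$$\mathrm{IB}(R)\le\frac R2+L_{1/2}\le H(Y)-\log\binom kh-\frac\Delta2+1.$$
All these thresholds can be computed to constant accuracy in time polynomial in the size of the table.

*Proof of Theorem 2(b).* Take $h=\lceil N^{1/(2-\theta)}\log^6N\rceil$. Since $\theta<1$, we have $h\le N/(4D)$ for large $N$. The gap is $\Omega(h^\theta\log^2N)$, while the assumed error is $O((\log n)^\theta)=O(h^\theta\log N)$. The algorithm therefore decides satisfiability in total time
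$$2^{O(h\log^2N)}\le\exp\big(M^{1/(2-\theta)}\operatorname{polylog}M\big).\qquad∎$$

*Proof of Theorem 2(c).* Replace $X$ by $(X,U)$, where $U$ is independent of $(X,Y)$ and uniform on $n^d$ points. Every encoder of $X$ is an encoder of $(X,U)$ with the same two mutual informations. Conversely, every encoder of $(X,U)$ is an encoder of $X$ with the same $I(Y;T)$ and no larger rate. So $\mathrm{IB}$ and $L_\beta$ are unchanged.

The new alphabet has size $n^{d+1}$. For a large enough constant $d$, the error $n^{-(d+1)\alpha}$ is smaller than the error of order $n^{-3/2}$ shown to be NP-hard in [3]. ∎

## References

1. N. Tishby, F. Pereira, W. Bialek. The information bottleneck method. Allerton Conference, 1999.
2. A. Makhdoumi, S. Salamatian, N. Fawaz, M. Médard. From the information bottleneck to the privacy funnel. ITW 2014; arXiv:1402.1774.
3. R. Bruno, U. Vaccaro. The information bottleneck and the privacy funnel are NP-hard. arXiv:2610.22272, 2026.
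4. F. Cicalese, E. Laber. Information theoretical clustering is hard to approximate. arXiv:1812.07075.
5. R. Stearns, H. Hunt III. Power indices and easier hard problems. *Math. Systems Theory* 23, 1990.
6. MIT Hardness Group, J. Brunner, E. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, J. Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.
7. U. Feige. A threshold of ln n for approximating set cover. *J. ACM* 45, 1998.
8. U. Feige, M. Halldórsson, G. Kortsarz, A. Srinivasan. Approximating the domatic number. *SIAM J. Comput.* 32, 2002.
9. D. Paccagnan, M. Gairing. In congestion games, taxes achieve optimal approximation. arXiv:2105.07480.
10. E. Petrank. The hardness of approximation: gap location. *Comput. Complexity* 4, 1994.
11. R. Raz. A parallel repetition theorem. *SIAM J. Comput.* 27, 1998.
12. K. Makarychev, M. Sviridenko. Solving optimization problems with diseconomies of scale via decoupling. arXiv:1404.3248.
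13. Z. Zhang, R. Yeung. On characterization of entropy function via information inequalities. *IEEE Trans. Inf. Theory* 44, 1998.
14. A. Bhaskara, M. Charikar, E. Chlamtáč, U. Feige, A. Vijayaraghavan. Detecting high log-densities. STOC 2010.
15. S. Aaronson, R. Impagliazzo, D. Moshkovitz. AM with multiple Merlins. CCC 2014.
16. J. Kilian. Founding cryptography on oblivious transfer. STOC 1988.
17. C. Dwork, U. Feige, J. Kilian, M. Naor, S. Safra. Low communication 2-prover zero-knowledge proofs for NP. CRYPTO 1992.
18. I. Dinur. The PCP theorem by gap amplification. *J. ACM* 54, 2007.
19. C. Papadimitriou, M. Yannakakis. Optimization, approximation, and complexity classes. *J. Comput. Syst. Sci.* 43, 1991.
20. U. Feige, S. Goldwasser, L. Lovász, S. Safra, M. Szegedy. Interactive proofs and the hardness of approximating cliques. *J. ACM* 43, 1996.
21. T.-W. Chao, H.-H. H. Yu. When entropy meets Turán: new proofs and hypergraph Turán results. *J. London Math. Soc.* 113, 2026.
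22. T. Motzkin, E. Straus. Maxima for graphs and a new proof of a theorem of Turán. *Canad. J. Math.* 17, 1965.
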